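\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cV}{\mathcal V}
\newcommand{\M}{\mathscr M_{1,1}}
\newcommand{\rH}{\mathrm H}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\ME}{\mathsf{ME}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}

\title[A converse theorem for the depth-weight compatibility]
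{A converse theorem for the depth-weight compatibility on the motivic fundamental Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11, 11F80}
\keywords{Mixed Tate motive, Multiple zeta value, Modular form, Selmer group}

\begin{document}
\begin{abstract}
The fundamental Lie algebra of mixed Tate motives over $\Z$ has a depth filtration and, for each prime $p$, a weight filtration coming from mixed elliptic $\Q_p$-sheaves. Sakugawa showed that the equality of the two filtrations implies the Bloch-Kato conjecture at $s=0$ for cuspforms of level one. We compute the first step at which they can differ and deduce a converse. Up to depth four, their equality is equivalent to the Bloch-Kato conjecture, in the form which includes generation of the Selmer groups by products of Eisenstein classes. The equivalence extends to all depths under a conjecture of Brown in which $p$ does not occur. For $p=2,3$ we prove unconditionally that the filtrations induced on the Galois group agree in every depth.
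\end{abstract}
\maketitle

\section{Introduction}
Cuspforms of level one are responsible for the fact that the depth filtration on motivic multiple zeta values differs from the coradical filtration. Hain and Matsumoto \cite{HM} explained this by means of mixed elliptic motives, and Sakugawa \cite{Sak} found that the $p$-adic form of their explanation has consequences for Selmer groups. This paper asks how much arithmetic is contained in the hypothesis on which his theorem rests.

Fix a prime $p$. Let $\ft=\bigoplus_{w>0}\ft_w$ be the graded fundamental Lie algebra of $\MT(\Z)$, with scalars extended to $\Q_p$. It is free on generators $\sigma_3,\sigma_5,\dots$, and we give $\sigma_w$ the weight $w$. Let $D^\bullet\ft$ be the depth filtration and put $\fd=\Gr_D^\bullet\ft$. Specialization at the cusp embeds $\ft$ into the fundamental Lie algebra of the category $\ME_p(\M)$ of mixed elliptic smooth $\Q_p$-sheaves. This gives the \emph{global weight filtration} $W^\bullet\ft$. We index it as in Definition \ref{defW}, so that the hypothesis reads as follows.

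\begin{hypothesis}[{\cite[Hypothesis 3.4]{Sak}}]\label{hyp}
For every $d\geq1$, we have $W^d\ft=D^d\ft$.
\end{hypothesis}

For an even integer $k\geq4$, let $s_k$ be the dimension of the space of cuspforms of level one and weight $k$. Put
\[
\mathrm{Sel}_k=\rH^1_{\mathrm f}\bigl(\Q,\rH^1_{\mathrm{cusp}}(\M/\overline\Q,\cV^{k-2}(k))\bigr).
\]
Let $Z_k\subset\mathrm{Sel}_k$ be the span of the cup products $\varphi_{2i+2}\cup\varphi_{2j+2}$ of \'etale Eisenstein classes, where $i,j\geq1$ and $2i+2j+2=k$. By \cite[Theorem 5.5]{Sak}, these products are specializations of Kato's Euler system \cite{Kat}, up to an invertible Euler factor. Since $L(f,s)$ has a simple zero at $s=0$ for each eigenform $f$, the conjectures of Beilinson and Bloch-Kato predict the following.

\begin{conjecture}\label{BK}
For every even $k\geq4$, each eigenform of weight $k$ occurs in $\mathrm{Sel}_k\otimes\overline\Q_p$ with multiplicity one, and $Z_k=\mathrm{Sel}_k$.
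\end{conjecture}

The theorem of \cite{Sak} says that Hypothesis \ref{hyp} implies Conjecture \ref{BK}. The other conjecture that we need is a part of Brown's homological form of the Broadhurst-Kreimer conjecture (\cite{Br}, see also \cite{EL}). It does not depend on $p$.

\begin{conjecture}[Brown]\label{Brown}
The Lie algebra $\fd$ is generated in depth at most four.
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be any prime.
\begin{itemize}
\item[(1)] We have $W^d\ft=D^d\ft$ for $d\leq2$. For every even $k\geq 4$,
\[
\dim_{\Q_p}\left(D^3\ft_k/W^3\ft_k\right)=s_k-\dim_{\Q_p}Z_k .
\]
\item[(2)] The following are equivalent:
\begin{itemize}
\item[(a)] Conjecture \ref{BK} is true;
\item[(b)] $W^3\ft=D^3\ft$;
\item[(c)] $W^d\ft=D^d\ft$ for all $d\leq4$.
\end{itemize}
\item[(3)] If Conjecture \ref{Brown} is true, then these conditions are equivalent to Hypothesis \ref{hyp}.
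\end{itemize}
\end{theorem}

Thus, granted Brown's conjecture, the hypothesis says nothing about Selmer groups beyond what Sakugawa deduced from it. In particular it requires nothing at the points $s=-1,-2,\dots$, although those points also contribute relations to the elliptic Lie algebra.

The two filtrations can also be pulled back to the Galois group. Let $\Gamma^\bullet$ denote the lower central series, and let $\widehat\ft$ be the completion of $\ft$. For $g\in\mathscr G_{\Q(\mu_{p^\infty})}$, let $\ell(g)\in\widehat\ft$ be the logarithm of the action of $g$ on the \'etale realizations of mixed Tate motives.

\begin{theorem}\label{galois}
Let $p=2$ or $3$. For every $g\in\mathscr G_{\Q(\mu_{p^\infty})}$ and every $d\geq1$,
\[
\ell(g)\in D^d\widehat\ft\iff\ell(g)\in W^d\widehat\ft\iff\ell(g)\in\Gamma^d\widehat\ft .
\]
\end{theorem}

These results fall short of a proof of Hypothesis \ref{hyp}. We prove neither Conjecture \ref{BK} nor Conjecture \ref{Brown}, and Theorem \ref{galois} does not imply the corresponding statement for the Lie algebra (Remark \ref{rem}).

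Let us indicate the relation with earlier work. The inclusion $W^d\subset D^d$, and the deduction of the Ihara-Takao congruences from Pollack's relations, are due to Hain and Matsumoto \cite[Part 4]{HM}. The passage from relations in depth two to cup products is Sakugawa's idea. Theorem \ref{main} (1) replaces his conditional inequality \cite[Corollary 4.6]{Sak} by an unconditional equality, and the implication (b)$\Rightarrow$(a) is his argument. He also observed that the hypothesis would follow from the injectivity of the elliptic monodromy representation (\cite[Remark 3.5]{Sak}); we do not use this injectivity. The step from depth three to depth four uses Goncharov's theorem on triple zeta values \cite{Gon}. Theorem \ref{galois} is reduced to Deligne's theorem on $\mathbf G_m\setminus\mu_N$ \cite{Del} by passing to a Kummer cover, a device familiar from the work of Ihara and Anderson.

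The paper is organized as follows. In Section \ref{s2} we recall the two filtrations. In Section \ref{s3} we compute their first difference. In Section \ref{s4} we complete the proof of Theorem \ref{main} and give its analogue for universal mixed elliptic motives. In Section \ref{s5} we prove Theorem \ref{galois}.

\subsection*{Notation}
The absolute Galois group of a field $K$ is denoted by $\mathscr G_K$. We write $\pi\colon\mathscr E\to\M$ for the universal elliptic curve over $\Q$, and put $\cV^n=\Sym^n\mathrm R^1\pi_*\Q_p$. The fiber of $\cV^1$ at the cusp is $V=\Q_p\oplus\Q_p(-1)$. Our $\ft_w$ is the piece of degree $-2w$ in \cite{Sak}. The degree $n$ part of the free Lie algebra on a vector space $E$ is denoted by $\Lie_n(E)$.

\section{The two filtrations}\label{s2}
\subsection{The fundamental Lie algebra of $\ME_p(\M)$}
Let $\fu$ be the Lie algebra of the prounipotent radical of the Tannakian fundamental group of $\ME_p(\M)$. As in \cite[Section 2]{Sak}, we split its local and global weight filtrations and work with the resulting bigraded Lie algebra $\bigoplus\fu_{2m,n}$. It is convenient to put
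\[
\fu(w,d)=\fu_{-2w,\,-w-d}.
\]
We call $w$ the \emph{weight} and $d$ the \emph{level}. Both are additive under the bracket.

\begin{proposition}[{\cite[Proposition 13.1, Section 20]{HM}, \cite[Subsection 2.3]{Sak}}]\label{gens}
The Lie algebra $\fu$ is generated by elements
\[
\boldsymbol z_{2m+1}\in\fu(2m+1,2m+1),\qquad
\boldsymbol e_0^{i}\boldsymbol e_{2m+2}\in\fu(i+1,2m+1-i),
\]
where $m\geq1$ and $0\leq i\leq2m$. Their classes form a basis of $\rH_1(\fu)$.
\end{proposition}

It follows that
\begin{equation}\label{parity}
\fu(w,d)=0\quad\text{unless $d\geq1$ and $w\equiv d\pmod2$}.
\end{equation}
The level one part $\fu_1=\bigoplus_w\fu(w,1)$ has the basis $\boldsymbol e_0^{2m}\boldsymbol e_{2m+2}$, with one element in each odd weight $2m+1\geq3$.

We also use the standard isomorphism
\begin{equation}\label{coh}
\rH^q(\fu)\cong\bigoplus_{n\geq0,\ r\in\Z}\Ext^q_{\ME_p(\M)}(\Q_p,\cV^n(r))\otimes\left(\Sym^n(V)(r)\right)^\vee,
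\end{equation}
which is compatible with cup products. The Eisenstein class $\varphi_{2m+2}$ spans $\Ext^1(\Q_p,\cV^{2m}(2m+1))$. The group $\Ext^2(\Q_p,\cV^{k-2}(k))$ injects into $\mathrm{Sel}_k$ (\cite[Theorem 13.3]{HM}, \cite[Subsection 4.2]{Sak}). Hence $Z_k$ may be computed in this extension group.

\subsection{The global weight filtration}
The fiber at the cusp gives an injection $\boldsymbol v_*\colon\ft\to\fu$ which preserves the weight.

\begin{definition}\label{defW}
We put
\[
W^d\ft_w=\boldsymbol v_*^{-1}\Bigl(\bigoplus_{j\geq d}\fu(w,j)\Bigr).
\]
\end{definition}

This is the space $W_{-w-d}(\ft_{-2w}\otimes\Q_p)$ of \cite{Sak}. We have $[W^a\ft,W^b\ft]\subset W^{a+b}\ft$, and $\boldsymbol v_*$ induces an injection $\Gr_W^\bullet\ft\to\fu$ of bigraded Lie algebras. By (\ref{parity}), we have $W^1\ft=\ft$ and
\begin{equation}\label{parityW}
W^d\ft_w=W^{d+1}\ft_w\quad\text{if }w\not\equiv d\pmod2 .
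\end{equation}

\subsection{The depth filtration}
The depth filtration is the pull-back of the filtration by the degree in $x_1$ under the usual injection $\ft\to\Lie(x_0,x_1)$. It satisfies $D^1\ft=\ft$ and $[D^a\ft,D^b\ft]\subset D^{a+b}\ft$, and it is finite in each weight. Each $\sigma_{2m+1}$ has a non-zero class in $\fd_1$. Therefore $D^2\ft=\Gamma^2\ft$, and by freeness
\[
\Gamma^n\ft/\Gamma^{n+1}\ft=\Lie_n(\fd_1).
\]

\begin{theorem}[{\cite{Gon}, \cite[Section 7]{Br}}]\label{known}
Let $P=\bigoplus_kP_k$ be the kernel of the bracket $\bigwedge^2\fd_1\to\fd_2$.
\begin{itemize}
\item[(1)] The space $P_k$ is the space of restricted even period polynomials of degree $k-2$. Its dimension is $s_k$.
\item[(2)] The kernel of $\Lie_3(\fd_1)\to\fd_3$ is $[P,\fd_1]$.
\end{itemize}
\end{theorem}

The first assertion goes back to Ihara and Takao.

\begin{lemma}\label{sandwich}
For every $d\geq1$, we have $\Gamma^d\ft\subset W^d\ft\subset D^d\ft$. Both inclusions are equalities for $d\leq2$.
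\end{lemma}
\begin{proof}
The first inclusion holds because $W^\bullet$ is a Lie filtration with $W^1\ft=\ft$.

Let $\mathfrak p$ be the Lie algebra of the unipotent fundamental group of the punctured Tate curve. The monodromy representation of $\fu$ on $\mathfrak p$ respects global weights. By \cite[Corollary 28.10]{HM}, an element of $\ft_w$ whose image lies in $W_{-w-d}\mathrm{Der}(\mathfrak p)$ belongs to $D^d\ft_w$. This gives the second inclusion.

The last assertion follows from $D^2\ft=\Gamma^2\ft$.
\end{proof}

\section{Cup products of Eisenstein classes and the first defect}\label{s3}
Let $R_k$ be the weight $k$ part of the kernel of the bracket $\bigwedge^2\fu_1\to\fu$. We compute this space in two ways.

\begin{lemma}\label{RW}
The map $\boldsymbol v_*$ induces an isomorphism $W^3\ft_k/\Gamma^3\ft_k\cong R_k$.
\end{lemma}
\begin{proof}
By Lemma \ref{sandwich}, we have $\Gr_W^1\ft=\fd_1$. This space injects into $\fu_1$, and the two spaces have the same dimension in each weight. Hence $\fd_1\cong\fu_1$.

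Since $\Gamma^3\ft\subset W^3\ft\subset W^2\ft=\Gamma^2\ft$, the quotient $W^3\ft/\Gamma^3\ft$ is the kernel of the bracket
\[
\textstyle\bigwedge^2\fd_1=\Gamma^2\ft/\Gamma^3\ft\longrightarrow\Gr_W^2\ft .
\]
Composing with the injective Lie homomorphism $\Gr_W^\bullet\ft\to\fu$ does not change the kernel. The composite is the bracket on $\bigwedge^2\fu_1$.
\end{proof}

\begin{lemma}\label{RZ}
We have $\dim R_k=\dim Z_k$.
\end{lemma}
\begin{proof}
Consider the exact sequence
\[
\textstyle\rH_2(\fu)\longrightarrow\bigwedge^2\rH_1(\fu)\longrightarrow\Gamma^2\fu/\Gamma^3\fu\longrightarrow0,
\]
whose first map is dual to the cup product. Take its part of weight $k$ and level two. All generators of $\fu$ have positive level. So the middle term becomes $(\bigwedge^2\fu_1)_k$, and $\Gamma^3\fu$ contributes nothing. Thus $R_k$ is the image of the first map, and $\dim R_k$ is the rank of the cup product
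\[
\textstyle(\bigwedge^2\fu_1)_k^\vee\longrightarrow\rH^2(\fu).
\]

Let $\xi\colon V\to\Q_p$ be the projection to the first summand. It gives a linear form $\xi^n$ on $\Sym^n(V)$. Under (\ref{coh}), the line dual to $\fu(2i+1,1)$ is spanned by $\varphi_{2i+2}\otimes\xi^{2i}$, where we omit the Tate twist. The form $\xi^{2i}\otimes\xi^{2j}$ is the composite of the multiplication
\[
\Sym^{2i}(V)\otimes\Sym^{2j}(V)\to\Sym^{2i+2j}(V)
\]
with $\xi^{2i+2j}$. In particular it vanishes on all the other irreducible constituents of the tensor product. Therefore
\[
(\varphi_{2i+2}\otimes\xi^{2i})\cup(\varphi_{2j+2}\otimes\xi^{2j})=(\varphi_{2i+2}\cup\varphi_{2j+2})\otimes\xi^{2i+2j}.
\]
The image of the cup product is thus $Z_k\otimes\xi^{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The assertion for $d\leq2$ is in Lemma \ref{sandwich}. The quotient $D^3\ft_k/\Gamma^3\ft_k$ is $P_k$, which has dimension $s_k$ by Theorem \ref{known} (1). Its subspace $W^3\ft_k/\Gamma^3\ft_k$ has dimension $\dim Z_k$ by Lemmas \ref{RW} and \ref{RZ}.
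\end{proof}

\begin{corollary}\label{bound}
For every $p$ and every even $k\geq4$, we have $\dim Z_k\leq s_k$. Equality holds if and only if Conjecture \ref{BK} is true in weight $k$.
\end{corollary}
\begin{proof}
The inequality follows from Theorem \ref{main} (1). The conjecture in weight $k$ gives $\dim Z_k=\dim\mathrm{Sel}_k=s_k$.

The converse is the Euler system argument in the proof of \cite[Theorem 5.7]{Sak}. That argument treats one weight at a time. It uses Hypothesis \ref{hyp} only through the inequality $\dim Z_k\geq s_k$, which is \cite[Corollary 4.6]{Sak}.
\end{proof}

\section{The compatibility in higher depth}\label{s4}
\subsection{Proof of the main theorem}
We prove the remaining implications weight by weight.

\begin{proposition}\label{four}
Let $w\geq1$, and suppose that $W^3\ft_k=D^3\ft_k$ for every even $k\leq w$. Then $W^d\ft_w=D^d\ft_w$ for $d\leq4$. If $w$ is odd, this also holds for $d=5$.
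\end{proposition}
\begin{proof}
By Lemma \ref{sandwich}, it suffices to show that $D^d\ft_w\subset W^d\ft_w$. If $w$ is even, then the assumption and (\ref{parityW}) give
\[
D^4\ft_w\subset D^3\ft_w=W^3\ft_w=W^4\ft_w .
\]

Let $w$ be odd. A bracket of two generators has even weight, so $\Gamma^2\ft_w=\Gamma^3\ft_w$. Hence
\[
D^3\ft_w=W^3\ft_w=\Gamma^3\ft_w .
\]
It follows that $D^4\ft_w/\Gamma^4\ft_w$ is the weight $w$ part of the kernel of $\Lie_3(\fd_1)\to\fd_3$. By Theorem \ref{known} (2), this kernel is $[P,\fd_1]$. Since $P_k=D^3\ft_k/\Gamma^3\ft_k$, we obtain
\[
D^4\ft_w=\Gamma^4\ft_w+\sum_{k\ \mathrm{even},\ k\leq w-3}\left[D^3\ft_k,\sigma_{w-k}\right].
\]
The first term lies in $W^4\ft$ by Lemma \ref{sandwich}, and the other terms do so by the assumption. Finally, (\ref{parityW}) gives
\[
D^5\ft_w\subset D^4\ft_w=W^4\ft_w=W^5\ft_w .\qedhere
\]
\end{proof}

\begin{proposition}\label{all}
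Keep the assumption of Proposition \ref{four}. Suppose in addition that $\rH_1(\fd)$ vanishes in depth at least five and weight at most $w$. Then $W^d\ft_w=D^d\ft_w$ for every $d$.
\end{proposition}
\begin{proof}
By induction, we may assume the conclusion in all weights smaller than $w$. We argue by descending induction on $d$, starting from the fact that $D^d\ft_w=0$ for large $d$.

Let $d\geq5$. By assumption, every element of $\fd$ of weight $w$ and depth $d$ is a sum of brackets. Therefore
\[
D^d\ft_w=D^{d+1}\ft_w+\sum_{\substack{a+b=d\\ w'+w''=w}}\left[D^a\ft_{w'},D^b\ft_{w''}\right],
\]
where $a,b,w',w''$ are positive. The first term equals $W^{d+1}\ft_w$ by the descending induction. Each bracket lies in $[W^a\ft,W^b\ft]\subset W^d\ft$ by the induction on the weight. Hence $D^d\ft_w\subset W^d\ft_w$.

The cases $d\leq4$ are given by Proposition \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
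In odd weights, we always have $D^3\ft_w=W^3\ft_w=\Gamma^3\ft_w$. So (a) and (b) are equivalent by Theorem \ref{main} (1) and Corollary \ref{bound}. Proposition \ref{four} shows that (b) implies (c), and the converse is trivial. Under Conjecture \ref{Brown}, Proposition \ref{all} shows that (b) implies Hypothesis \ref{hyp}.
\end{proof}

\subsection{Universal mixed elliptic motives}
In the category $\mathsf{MEM}_1$ of \cite{HM}, the real regulator takes the place of Conjecture \ref{BK}. Let $W^\bullet_{\mathrm{mot}}\ft$ be the filtration obtained by using the fundamental Lie algebra of $\mathsf{MEM}_1$, tensored with $\Q_p$, in Definition \ref{defW}.

\begin{corollary}
We have $W^d_{\mathrm{mot}}\ft=D^d\ft$ for $d\leq4$. Under Conjecture \ref{Brown}, this holds for every $d$.
\end{corollary}
\begin{proof}
By \cite[Section 20]{HM}, this Lie algebra has generators of the same bidegrees as in Proposition \ref{gens}. It also has a monodromy representation on $\mathfrak p$. Hence Lemmas \ref{sandwich} and \ref{RW} and Propositions \ref{four} and \ref{all} hold for it, with the same proofs.

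The main theorem of \cite{HM} says that Pollack's relations lift to this Lie algebra. In particular, the kernel of $\bigwedge^2\rH_1\to\Gamma^2/\Gamma^3$ contains $s_k$ copies of $\Sym^{k-2}(V)(k)$. Each copy has a non-zero vector of weight $k$ and level two. Thus $\dim R_k\geq s_k$, and Lemma \ref{RW} gives $W^3_{\mathrm{mot}}\ft_k=D^3\ft_k$. Now apply the two propositions.
\end{proof}

\section{The compatibility on the Galois group}\label{s5}
\subsection{Depth and Kummer covers}
Let $F$ be the pro-$p$ fundamental group of $\mathbf P^1_{\overline\Q}\setminus\{0,1,\infty\}$ at $\overrightarrow{01}$. It is free on the standard loops $x$ and $y$ around $0$ and $1$. Let $N$ be the closed normal subgroup generated by $y$. The cover
\[
\mathbf G_m\setminus\mu_p\to\mathbf G_m\setminus\{1\};\quad t\mapsto t^p
\]
corresponds to the subgroup $F'=\langle x^p,N\rangle$ of index $p$. Put
\[
J=\ker\left(\Z_p[[F]]\to\Z_p[[F/N]]\right),\qquad
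J'=\ker\left(\Z_p[[F']]\to\Z_p[[F'/N]]\right).
\]
Powers of these ideals are understood to be closed. In both cases, the quotient by $N$ is the fundamental group of $\mathbf G_m$. So the powers of $J$ and $J'$ are the integral forms of the depth filtrations for the two curves.

\begin{lemma}\label{cover}
Let $f\in N$, and suppose that the logarithm of its image in the $\Q_p$-unipotent completion of $F$ has depth at least $d$. Then $f-1\in(J')^d$.
\end{lemma}
\begin{proof}
Identify $\Z_p[[F]]$ with $\Z_p\langle\!\langle X,Y\rangle\!\rangle$ by $x=1+X$ and $y=1+Y$. Then $J^d$ consists of the series all of whose monomials have degree at least $d$ in $Y$. The depth filtration on $\Q_p\langle\!\langle X,Y\rangle\!\rangle$ has the same description, because $Y$ and $\log(1+Y)$ generate the same ideal. Hence $f-1\in J^d$.

Now we have
\[
\Z_p[[F]]=\bigoplus_{i=0}^{p-1}x^i\Z_p[[F']],\qquad J=\bigoplus_{i=0}^{p-1}x^iJ'.
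\]
Conjugation by $x$ preserves $J'$, and $x^p\in F'$. Therefore $J^d=\bigoplus_ix^i(J')^d$. Since $f-1$ lies in the summand with $i=0$, it belongs to $(J')^d$.
\end{proof}

\subsection{Proof of Theorem \ref{galois}}
Let $\ft'$ be the fundamental Lie algebra of the category of mixed Tate motives over $\Z[\mu_p,1/p]$. It acts on the motivic torsor of paths from $\overrightarrow{01}$ to $\overrightarrow{10}$ on $\mathbf G_m\setminus\mu_p$. This action defines a depth filtration $D^\bullet\ft'$.

\begin{theorem}[Deligne \cite{Del}]\label{deligne}
If $p=2$ or $3$, then $D^d\ft'=\Gamma^d\ft'$ for every $d\geq 1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{galois}]
The filtrations in question are stable under the motivic Galois group. So they are compatible with any splitting of the weight filtration, and they pass to the completions. By Lemma \ref{sandwich}, it suffices to show that $\ell(g)\in D^d\widehat\ft$ implies $\ell(g)\in\Gamma^d\widehat\ft$. We may assume that $d\geq2$.

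Let $f_g\in[F,F]\subset N$ describe the action of $g$ on the straight path from $\overrightarrow{01}$ to $\overrightarrow{10}$. The condition $\ell(g)\in D^d\widehat\ft$ says that $\log f_g$ has depth at least $d$. Hence $f_g-1\in(J')^d$ by Lemma \ref{cover}.

Let $f'_g\in F'$ describe the action of $g$ on the straight path from $\overrightarrow{01}$ to $\overrightarrow{10}$ on $\mathbf G_m\setminus\mu_p$. The map $t\mapsto t^p$ respects the base point at $0$ and multiplies the tangent vector at $1$ by $p$. Therefore
\[
f'_g=y^cf_g\quad\text{for some }c\in\Z_p .
\]
Consider the homomorphism $F'\to\Z_p$ induced by $t\mapsto1-t\in\mathbf G_m$. It sends $y$ to a generator. It kills $f'_g$, because the Kummer torsor between the point $1$ and the unit tangent vector at $0$ of $\mathbf G_m$ is trivial. It also kills $f_g$, because $f_g-1$ lies in the square of the augmentation ideal of $\Z_p[[F']]$. Thus $c=0$, and $f'_g-1\in(J')^d$.

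Let $\ell'(g)\in\widehat{\ft'}$ be the logarithm of the action of $g$ on mixed Tate motives over $\Z[\mu_p,1/p]$. We have shown that $\ell'(g)$ has depth at least $d$. By Theorem \ref{deligne}, it lies in $\Gamma^d\widehat{\ft'}$. Base change of motives induces a Lie homomorphism $\widehat{\ft'}\to\widehat\ft$ which sends $\ell'(g)$ to $\ell(g)$. Hence $\ell(g)\in\Gamma^d\widehat\ft$.
\end{proof}

\begin{remark}\label{rem}
The Galois image is Zariski dense in the prounipotent group of $\ft$, but its intersection with a closed subgroup need not be dense in that subgroup. Indeed, $D^3\ft/\Gamma^3\ft=P$ is non-zero, while Theorem \ref{galois} shows that for $p=2,3$ no $\ell(g)$ lies in $D^3\widehat\ft\setminus\Gamma^3\widehat\ft$. This is why Theorem \ref{galois} gives no information about the defect computed in Theorem \ref{main} (1).
\end{remark}

\end{document}
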